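\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\s}{\sigma}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\newtheorem*{mainthm}{Theorem \ref{main}}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Effectiveness of affine toric equivalence relations]{A Short Proof that Affine Toric Equivalence Relations are Effective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} A theorem of Raicu says that a torus-invariant equivalence relation on an affine toric variety $X$ has the form $X\times_Y X$ for a toric map $X\to Y$. We give a short proof, valid over any field and with no assumption of normality or pointedness. A monomial substitution turns transitivity into an identity between tensors. This identity shows that the ideal of the relation is spanned by differences of monomials, and evaluating three linear functionals on it finishes the argument. Only linear algebra and the Hilbert basis theorem are used.
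\end{abstract}
\maketitle

\section{Introduction}

Which equivalence relations on a scheme come from morphisms? Koll\'ar asked whether all finite ones do, and Raicu found counterexamples on the affine plane (see the appendix to \cite{Kol}). Raicu then proved that on an affine toric variety there is no counterexample compatible with the torus action, finite or not (\cite{Rai}). The purpose of this note is to give a simpler proof of that theorem.

Let $X$ be a scheme over a field $k$. By an \textit{equivalence relation} on $X$ we mean a closed subscheme $R\subset X\times_k X$ such that $R(Z)$ is an equivalence relation on the set $X(Z)$ for every $k$-scheme $Z$. It is \textit{effective} if $R=X\times_Y X$ for some morphism $X\to Y$. As in \cite{Rai}, tori are split and toric varieties need not be normal.

\begin{definition*} An equivalence relation on a toric variety $X$ with torus $T$ is toric if it is stable, as a subscheme of $X\times_k X$, under the diagonal action of $T$.
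\end{definition*}

The result to be proved is \cite[Theorem 4.1]{Rai}.

\begin{mainthm}[Raicu] Every toric equivalence relation $R$ on an affine toric variety $X$ over a field $k$ equals $X\times_Y X$ for some toric map from $X$ to an affine toric variety $Y$.
\end{mainthm}

Our starting point is that $X$ is a commutative monoid scheme and that $R$ is a congruence on it: if $\alpha\sim\beta$ and $\alpha'\sim\beta'$, then
\begin{equation}\label{congruence}
\alpha\alpha'\sim\beta\alpha'\sim\beta\beta'.
\end{equation}
Written in coordinates, this becomes the identity of Lemma \ref{identity}, which we use twice. The first use shows that the ideal of $R$ is spanned by differences of monomials. We can then work with a single such difference, and the second use shows that it lies in the ideal generated by those equations of $R$ which have the form $\x^t-\y^t$.

The only earlier proof we know of is the one in \cite{Rai}. There the pointed case is deduced from the exactness of the Amitsur complex for monoid rings. The general case has a separate argument, which follows a whole system of generators in a minimal degree. It passes through colon ideals in two and three sets of variables, a division into two cases, three matrix equations, and the description of subgroup schemes of a torus and of their characters. None of these steps is needed below, and neither is the symmetry of $R$. We do not revisit the other results of \cite{Rai}, namely the exactness of the Amitsur complex and the application of the theorem to geometric quotients.

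Several ideas are borrowed. From \cite[Section 4]{Rai} we take the reformulation in terms of the differences $\x^t-\y^t$, the choice of a degree that is minimal up to units, the special role of the monomials forming the sets $P$ and $Q$ below, and the factorization (\ref{factor}). The proof of Lemma \ref{independent} is the classical proof that distinct grouplike elements of a coalgebra are linearly independent (\cite[Proposition 3.2.1]{Swe}). The principle behind it, that a subscheme closed under multiplication is cut out by monomials and differences of monomials, appears for instance in \cite{KMM}. What we add is the identity of Lemma \ref{identity} and its two applications. No result from these sources is assumed.

Section \ref{prelim} fixes the notation. In Section \ref{binomial} we establish the identity and deduce that the ideal of $R$ is binomial. Section \ref{toric} contains the proof of the theorem, followed by an example showing that it fails for monoids that are not finitely generated.

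\section{Preliminaries}\label{prelim}

\subsection{Equivalence relations in coordinates}

Write $X=\Spec k[\s]$, where $\s$ is a finitely generated submonoid of the character lattice of $T$. We denote the coordinate rings of $X$, $X^2$ and $X^3$ by
\[k[\x]=k[\s],\qquad S=k[\x,\y]=k[\s^2],\qquad k[\x,\y,\z]=k[\s^3].\]
The \textit{monomials} $\x^a\y^b\z^c$, with $a,b,c\in\s$, form a $k$-basis of the last ring. We give such a monomial the \textit{degree} $a+b+c\in\s$, and use the same terminology in $S$.

Let $I\subset S$ be the ideal of a toric equivalence relation $R$. Stability under $T$ means that $I$ is homogeneous, $I=\bigoplus_{w\in\s}I_w$. We use only two further properties:
\begin{enumerate}
\item[i)] (reflexivity) $f(\x,\x)=0$ for all $f\in I$.
\item[ii)] (transitivity) $f(\x,\z)\in I(\x,\y)+I(\y,\z)$ for all $f\in I$.
\end{enumerate}
Here $I(\x,\y)$ and $I(\y,\z)$ are the ideals of $k[\x,\y,\z]$ generated by the copies of $I$ in the indicated variables.

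\subsection{Monoids}

Let $l(\s)=\s\cap(-\s)$ be the group of \textit{units} of $\s$. Our induction rests on a standard chain condition.

\begin{lemma}\label{minimal} Every nonempty subset $W\subset\s$ has an element $w$ such that $w-s\notin W$ for all $s\in\s\setminus l(\s)$.
\end{lemma}

\begin{proof} Since $k[\x]$ is Noetherian, we can choose $w\in W$ so that $(\x^w)$ is maximal among the ideals $(\x^v)$, $v\in W$. If $s\in\s$ and $w-s\in W$, then $(\x^{w-s})=(\x^w)$. Hence $w-s\in w+\s$, and $s$ is a unit.
\end{proof}

\section{Binomiality of toric equivalence relations}\label{binomial}

Tensor products without a subscript are taken over $k$. The substitution in the next proof is the pullback along the map $(\alpha,\beta,\alpha',\beta')\mapsto(\alpha\alpha',\beta\alpha',\beta\beta')$ suggested by (\ref{congruence}).

\begin{lemma}\label{identity} Let $f=\sum_i c_im_i\in I_w$, where $c_i\in k$ and the $m_i$ are monomials. Then in $S\otimes S$ we have
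\begin{equation}\label{key}
\sum_i c_i\,m_i\otimes m_i=\sum_s \y^sg_s\otimes\x^{w-s}\y^s+\sum_s\x^s\y^{w-s}\otimes\x^sh_s
\end{equation}
for some $g_s,h_s\in I_{w-s}$, where $s$ runs over finitely many elements of $\s$ with $w-s\in\s$.
\end{lemma}

\begin{proof} Every element of $I(\x,\y)$ is a sum of terms $\z^sg(\x,\y)$ with $g\in I$, and every element of $I(\y,\z)$ is a sum of terms $\x^sh(\y,\z)$ with $h\in I$. Taking components of degree $w$ in ii) therefore gives
\[f(\x,\z)=\sum_s\z^sg_s(\x,\y)+\sum_s\x^sh_s(\y,\z),\qquad g_s,h_s\in I_{w-s}.\]
Apply the linear map
\[k[\x,\y,\z]\to S\otimes S,\qquad \x^a\y^b\z^c\mapsto\x^a\y^{b+c}\otimes\x^{a+b}\y^c.\]
The monomials on the left have $b=0$. Those of $\z^sg_s(\x,\y)$ have $c=s$ and $a+b=w-s$, and those of $\x^sh_s(\y,\z)$ have $a=s$ and $b+c=w-s$. The result is thus (\ref{key}).
\end{proof}

\begin{lemma}\label{independent} Monomials that are pairwise incongruent modulo $I$ are linearly independent in $S/I$.
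\end{lemma}

\begin{proof} If not, take a relation $m_0-\sum_{i=1}^rc_im_i\in I$ among pairwise incongruent monomials, with as few terms as possible. By minimality it is homogeneous, the $c_i$ are nonzero, and $m_1,\dots,m_r$ are independent in $S/I$. Reflexivity gives $\sum c_i=1$. This rules out $r=0$, and also $r=1$ because $m_0\not\equiv m_1$. The right side of (\ref{key}) vanishes in $(S/I)\otimes(S/I)$, so in that space
\[\sum_{i=1}^rc_i\,m_i\otimes m_i=m_0\otimes m_0=\sum_{i,j=1}^rc_ic_j\,m_i\otimes m_j.\]
Comparing the coefficients of $m_1\otimes m_2$ gives $c_1c_2=0$, a contradiction.
\end{proof}

In other words, an element of $S$ lies in $I$ exactly when its coefficients add up to zero on each congruence class of monomials. In particular, $I_w$ is spanned by differences of congruent monomials of degree $w$.

\section{Effectiveness of toric equivalence relations}\label{toric}

\begin{theorem}[Raicu]\label{main} Every toric equivalence relation $R$ on an affine toric variety $X$ over a field $k$ equals $X\times_Y X$ for some toric map from $X$ to an affine toric variety $Y$.
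\end{theorem}

\begin{proof} Let $J\subset I$ be the ideal generated by those differences $\x^t-\y^t$, $t\in\s$, which lie in $I$. It is enough to show that $I=J$. Indeed, finitely many of these differences generate $J$. If $\tau\subset\s$ is the monoid generated by their exponents, then $S/J=k[\s]\otimes_{k[\tau]}k[\s]$, and we can take $Y=\Spec k[\tau]$.

Suppose that $I\neq J$, and choose $w$ by applying Lemma \ref{minimal} to the set of degrees in which $I$ and $J$ differ. By Lemma \ref{independent} there are monomials $m,m'$ of degree $w$ with $m-m'\in I\setminus J$. Put
\[P=\{\x^{w-u}\y^u:u\in l(\s)\},\qquad Q=\{\x^v\y^{w-v}:v\in l(\s)\},\]
and apply Lemma \ref{identity} to $m-m'$. If $s$ is not a unit, then $g_s,h_s\in J$ by the choice of $w$. Only the terms with $s\in l(\s)$ survive modulo $J\otimes S+S\otimes J$, so
\begin{equation}\label{reduced}
m\otimes m-m'\otimes m'\equiv\sum_{p\in P}G_p\otimes p+\sum_{q\in Q}q\otimes H_q\pmod{J\otimes S+S\otimes J}
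\end{equation}
for some $G_p,H_q\in I$, almost all zero.

Let $C$ be the set of monomials congruent to $m$ modulo $I$, and $D\subset C$ the set of those congruent to $m$ modulo $J$. Thus $m'\in C\setminus D$. Let $\lambda,\mu:S\to k$ be the linear functionals that add up the coefficients of the monomials in $C$ and in $D$, respectively. Then $\lambda(I)=0$ by Lemma \ref{independent}, and $\mu(J)=0$ because $J$ is by construction spanned by differences of monomials. Each of $\mu\otimes\lambda$, $\lambda\otimes\mu$ and $\mu\otimes\mu$ therefore vanishes on $J\otimes S+S\otimes J$. Each takes the value $1$ on the left side of (\ref{reduced}), and hence on the right side. This has three consequences:
\begin{itemize}
\item $C$ meets $P$, since $\mu\otimes\lambda$ kills the second sum and so cannot kill the first.
\item $C$ meets $Q$, since $\lambda\otimes\mu$ kills the first sum and so cannot kill the second.
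\item $D$ meets $P\cup Q$, since otherwise $\mu\otimes\mu$ would kill both sums.
\end{itemize}

Now take any $p=\x^{w-u}\y^u\in C\cap P$ and any $q=\x^v\y^{w-v}\in C\cap Q$. The ideal $I$ contains
\begin{equation}\label{factor}
p-q=\x^v\y^u(\x^t-\y^t),\qquad t=w-u-v\in\s.
\end{equation}
As $\x^v\y^u$ is invertible, $I$ contains $\x^t-\y^t$, and so $p\equiv q$ modulo $J$. Since $C\cap P$ and $C\cap Q$ are both nonempty, it follows that all of $C\cap(P\cup Q)$ lies in a single class modulo $J$. This class contains $m$, because $D$ meets $P\cup Q$. Exchanging $m$ and $m'$ does not change $C$, $P$ or $Q$, so the same class contains $m'$. Hence $m-m'\in J$, a contradiction.
\end{proof}

Since symmetry was never used, the proof also shows that a reflexive and transitive $T$-stable closed subscheme of $X\times_k X$ is automatically symmetric. By contrast, the chain condition of Lemma \ref{minimal} cannot simply be dropped: the equality $I=J$ can fail for a submonoid of a torsion free abelian group that is not finitely generated.

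\begin{example} Let $\s$ be the additive monoid of functions on $\mathbb{R}$ generated by the indicator functions of the bounded intervals $[a,b)$. Let $I\subset k[\s^2]$ be generated by the elements
\[\x^{[a,b)}\bigl(\x^{[b,c)}-\y^{[b,c)}\bigr),\qquad\y^{[a,b)}\bigl(\x^{[b,c)}-\y^{[b,c)}\bigr),\qquad a<b<c.\]
This ideal is homogeneous, reflexive and symmetric. To check transitivity, work modulo $I(\x,\y)+I(\y,\z)$ and pick $a<a'<b$. Then $\x^{[a,b)}\equiv\x^{[a,a')}\y^{[a',b)}$ annihilates both $\x^{[b,c)}-\y^{[b,c)}$ and $\y^{[b,c)}-\z^{[b,c)}$, hence also their sum $\x^{[b,c)}-\z^{[b,c)}$. By symmetry, so does $\z^{[a,b)}$.

Now let $0\neq t\in\s$, and let $e$ be the smallest real number with $t(e)\neq0$. If a monomial multiple of a generator has degree $t$, then $e\leq a<b$, so the exponents of $\x$ in its two terms take the same value at $e$. This value is therefore constant on each congruence class of monomials of degree $t$, and $\x^t-\y^t\notin I$. Thus $J=0\neq I$.
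\end{example}

\end{document}
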